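\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Limit Theorems for Visible Points along Random Walks]
{Limit Theorems for Visible Lattice Points along Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A random walk with steps to the right and upwards spends a fraction $6/\pi^{2}$ of its time
at points visible from the origin. We prove large deviation principles for this fraction.
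Upward deviations have speed $n$. If the walk has a rational direction, downward deviations
have speed $n/(\log\log\log n)^{2}$, and we identify the rate function.
We also prove the conjecture of Lu and Meng on visible points in twisted P\'olya walks.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<\alpha<1$ and let $S_{t}$ be the number of successes in the first $t$ of a sequence of
independent trials with success probability $\alpha$. The walk $(S_{t},t-S_{t})$ is visible from
the origin when its two coordinates are coprime. Cilleruelo, Fern\'andez and Fern\'andez \cite{CFF}
proved that, almost surely,
\begin{equation}\label{LLN}
\frac{V_{n}}{n}:=\frac{1}{n}\sum_{t=1}^{n}1_{\gcd(t,S_{t})=1}\rightarrow
\rho:=\prod_{p}\left(1-\frac{1}{p^{2}}\right)=\frac{6}{\pi^{2}}.
\end{equation}
Here and below $p$ denotes a prime.

The constant is easy to guess. The walk becomes equidistributed modulo $p$, so it spends a fraction
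$p^{-2}$ of its time at points divisible by $p$, and the Chinese Remainder Theorem makes different
primes independent. The difficulty lies with the primes that are too large for equidistribution.

The law \eqref{LLN} has been extended to visibility along curves by Liu and Meng \cite{LiuMeng}, to higher
dimensions by Liu, Lu and Meng \cite{LLM}, and to P\'olya walks by Fern\'andez and Fern\'andez \cite{FF} and
Lu and Meng \cite{LuMeng}. These results leave two problems open. The first is to find the probability of
a deviation from \eqref{LLN}. The variance estimate of \cite{CFF} bounds it by $O(n^{-1/2}\log n)$, and we know
of no large deviation principle. The second is a conjecture of Lu and Meng, which says that the law of large
numbers persists for twisted P\'olya walks, whose steps are not exchangeable.
We solve both problems. Most of the work goes into the first.

Our strategy comes from Mehrdad and Zhu \cite{MZ}, who proved a large deviation principle for the number
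of coprime pairs among independent uniform integers. They keep finitely many primes, which gives a finite
model, and remove the other primes, range by range, through superexponential estimates.
For a walk, truncation to finitely many primes already appears in \cite{CFF}, and we show that it gives the
upward deviations. For downward deviations it fails, because the primes up to about $\log n$ all contribute.
We identify their contribution and prove a superexponential estimate for what remains.
The new ingredient is Lemma \ref{Path}, which holds for every lattice path.

The triple logarithm in our result has the same origin as in the theorem of Erd\H{o}s \cite{Erdos} on runs of
consecutive abundant numbers, which was sharpened by Pollack \cite{Pollack}. We borrow from these papers the
idea of sharing out primes among consecutive integers. Balancing the cost of confinement against a principal
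eigenvalue goes back to Donsker and Varadhan \cite{DV}; see Asselah and Castell \cite{AC} for random sceneries.
For background we refer to Dembo and Zeitouni \cite{DZ} and Tenenbaum \cite{Tenenbaum}.

Section \ref{Main} contains the statements. The large deviation principles are proved in Section \ref{LDPProofs},
and the conjecture of Lu and Meng in Section \ref{LLNProof}.

\section{Main Results}\label{Main}

\subsection{Law of Large Numbers}

Let $d\geq2$ and let $\gamma_{1},\ldots,\gamma_{d}\in[0,1]^{d}$ be nonzero vectors with sum $(1,\ldots,1)$.
The twisted P\'olya walk $Z_{t}=(Z_{t,1},\ldots,Z_{t,d})$ starts from a point with positive integer coordinates.
Given the past, its $r$th coordinate increases by one, and the others stay fixed, with probability
\begin{equation}
\pi_{t}(r):=\frac{\gamma_{r}\cdot Z_{t}}{Z_{t,1}+\cdots+Z_{t,d}},\qquad 1\leq r\leq d.
\end{equation}
The following is Conjecture 1.5 of \cite{LuMeng}. It was known for the standard P\'olya walk, in which the
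$\gamma_{r}$ are the coordinate vectors. No irreducibility is assumed, so some coordinates may grow sublinearly.

\begin{theorem}\label{PolyaThm}
For every twisted P\'olya walk, almost surely,
\begin{equation}
\frac{1}{n}\sum_{t=1}^{n}1_{\gcd(Z_{t,1},\ldots,Z_{t,d})=1}\rightarrow\frac{1}{\zeta(d)}.
\end{equation}
\end{theorem}

\subsection{Large Deviation Principles}

We return to the walk in \eqref{LLN}. Random variables $Y_{n}\in[0,1]$ satisfy a large deviation principle with
speed $A_{n}$ and lower semicontinuous rate function $I:[0,1]\rightarrow[0,\infty]$ if, for closed $F$ and open $O$,
\begin{equation}
\limsup_{n\rightarrow\infty}\frac{\log\PP(Y_{n}\in F)}{A_{n}}\leq-\inf_{F}I,
\qquad
\liminf_{n\rightarrow\infty}\frac{\log\PP(Y_{n}\in O)}{A_{n}}\geq-\inf_{O}I.
\end{equation}

Let $v(t,s):=1_{\gcd(t,s)=1}$. Let $v_{k}(t,s)$ indicate that no prime $p\leq k$ divides both $t$ and $s$, and put
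$V_{n}^{(k)}:=\sum_{t\leq n}v_{k}(t,S_{t})$ and $M_{k}:=\prod_{p\leq k}p$. Modulo $M_{k}$, the pair $(t,S_{t})$ is an
irreducible finite Markov chain with uniform stationary law. By the Perron--Frobenius theorem,
\begin{equation}
\Lambda_{k}(\theta):=\lim_{n\rightarrow\infty}\frac{1}{n}\log\EE\left[e^{\theta V_{n}^{(k)}}\right]
\end{equation}
is the logarithm of the leading eigenvalue of a finite matrix. It is analytic and convex, and
$\Lambda_{k}'(0)=\rho_{k}:=\prod_{p\leq k}(1-p^{-2})$. For $\theta\geq0$ it decreases in $k$ to a limit
$\Lambda(\theta)\geq\theta\rho$.

\begin{theorem}\label{SpeedN}
For every $\alpha$, the sequence $V_{n}/n$ satisfies a large deviation principle with speed $n$ and rate function
\begin{equation}
I_{1}(x)=\sup_{\theta\geq0}\{\theta x-\Lambda(\theta)\}.
\end{equation}
This function vanishes on $[0,\rho]$ and is positive and finite on $(\rho,1]$.
\end{theorem}

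Thus downward deviations are not exponentially rare. To describe them, put
\begin{equation}
K:=\log\log\log n,\qquad G:=\prod_{p}\left(1-\frac{\varepsilon_{p}}{p}\right),
\end{equation}
where the $\varepsilon_{p}$ are independent Bernoulli variables with means $1/p$. Then $0<G\leq1$ almost surely
and $\EE G=\rho$. For real $\psi\in H^{1}(\RR)$ with $\|\psi\|_{2}=1$, let $\lambda=\lambda(\psi)>0$ be the unique
solution of the first equation below, and define $\Phi(\psi)$ by the second:
\begin{equation}\label{Phi}
\int_{\RR}\EE\log_{+}\left(\frac{\psi(y)^{2}G}{\lambda}\right)dy=1,
\qquad
\Phi(\psi):=\int_{\RR}\EE\min\{\psi(y)^{2}G,\lambda\}\,dy.
\end{equation}
Finally, for $\theta\geq0$ and $0\leq x\leq\rho$, let
\begin{equation}
\cE(\theta):=\inf_{\psi}\left\{\frac{1}{2}\|\psi'\|_{2}^{2}+\theta\Phi(\psi)\right\},
\qquad
I_{2}(x):=\sup_{\theta\geq0}\{\cE(\theta)-\theta x\}.
\end{equation}
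Our main result is the following.

\begin{theorem}\label{Slow}
If $\alpha=a/b$ in lowest terms, then $V_{n}/n$ satisfies a large deviation principle with speed
$n/(\log\log\log n)^{2}$. The rate function is $a(b-a)I_{2}(x)$ on $[0,\rho]$ and $+\infty$ on $(\rho,1]$, and
\begin{equation}\label{Bounds}
\frac{1}{2}(\rho-x)^{2}\leq I_{2}(x)\leq\frac{\pi^{2}}{2}\log^{2}\left(\frac{\rho}{x}\right),\qquad0<x\leq\rho.
\end{equation}
If $\alpha$ is irrational, then $\frac{K^{2}}{n}\log\PP(|V_{n}/n-\rho|\geq\epsilon)\rightarrow-\infty$ for every $\epsilon>0$.
\end{theorem}

Here is the picture behind the theorem. Let $\alpha=a/b$, and call the line $bs-at=c$ the row $c$. The density of
visible points on this row is
\begin{equation}
g(c):=\frac{\varphi(|c|)}{|c|},\qquad g(0):=0,
\end{equation}
where $\varphi$ is Euler's function. The row of the walk, $C_{t}:=bS_{t}-at$, is a centered random walk with variance
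$\sigma^{2}:=a(b-a)$ per step. The primes up to $\frac12\log n$ have product $n^{1/2+o(1)}$ and reciprocal sum about $K$.
By the Chinese Remainder Theorem they can be placed so as to lower $g$ on a strip of about $K$ consecutive rows,
at distance at most $n^{2/3}$ from the origin. The walk reaches this strip at negligible cost and stays in it at a cost of order
$n/K^{2}$. In \eqref{Phi}, $\psi^{2}$ is its occupation density, $G$ is the effect of the small primes, and the first
equation says that the supply of primes is used up. The main obstacle is to show that no other arrangement of
invisible points does better.

\begin{remark}
For irrational $\alpha$ and $0<x<\rho$, the two theorems show that $-\log\PP(V_{n}\leq xn)$ is $o(n)$ and is of larger order
than $n/K^{2}$. We do not determine its exact order.
\end{remark}

\section{Proofs of Large Deviation Principles}\label{LDPProofs}

We first prove a superexponential estimate, Theorem \ref{Super}, which replaces $V_{n}$ by an additive functional of
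$C_{t}$. We then compute the Laplace transform of that functional. We use Mertens' estimate
$\sum_{p\leq x}1/p=\log\log x+O(1)$ and the bounds
\begin{equation}\label{Binom}
\PP(S_{j}=l)\ll j^{-1/2},\qquad\PP(S_{j}\equiv l\bmod r)=\frac{1}{r}+O(j^{-1/2}),
\end{equation}
which are uniform in $l$ and $r$; see Lemma 2.1 of \cite{CFF} and its proof. Implied constants may depend on $\alpha$.

Fix $0<\delta<1$ and an integer $k\geq2$, with $k\geq b$ if $\alpha=a/b$. Throughout, $n$ is large. The $o(\cdot)$ terms
may depend on $\delta$ and $k$, but they are uniform over the paths considered.

\begin{definition}
Let $m:=\lfloor\delta K^{2}\rfloor$. Let $P_{0}$ and $Q$ be the least powers of $2$ with
$P_{0}\geq(\log\log n)^{50}$ and $Q\geq(\log n)^{10}$. A prime is medium if $P_{0}<p\leq Q$ and large if $p>Q$.
\end{definition}

Note that $\sum_{p\leq P_{0}}1/p\ll\log K$ and $\sum_{p\leq Q}1/p=K+O(1)$.

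\begin{definition}
The tube of the path is $\cN:=\{(t,s)\in\ZZ^{2}:1\leq t\leq n,\ |s-S_{t}|\leq m\}$.
A hit of a prime $p>P_{0}$ is a point of $\cN$ with both coordinates divisible by $p$.
\end{definition}

Since $p>2m+1$, there is at most one hit of $p$ at each time. Two consecutive hits of $p$ differ by $p(j,l)$, with
$j\geq1$ and $0\leq l\leq j$. We call $(j,l)$ the \emph{step} of the earlier hit. The linear form
\begin{equation}
\ell(t,s):=\frac{js-lt}{\gcd(j,l)}
\end{equation}
has the same value at both hits. This multiple of $p$ is the \emph{level} of the earlier hit.

\begin{definition}
Let $P$ be a power of $2$ with $P_{0}\leq P\leq n^{1/3}$, and let $L:=\lceil P^{0.7}\rceil$. A $P$-cell is an interval
$[iL,(i+1)L)$, $i\in\ZZ$. It is rich if at least $P^{0.9}$ primes in $(P,2P]$ have a multiple in it, and poor otherwise.
A hit of $p\in(P,2P]$ is regular if it has a step $(j,l)$ with $j\leq P^{0.01}$ and its level lies in a rich $P$-cell.
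\end{definition}

\begin{lemma}\label{Path}
For every path, the primes in $(P,2P]$ have in total $O(nP^{-0.01})$ hits that are not regular.
\end{lemma}

\begin{proof}
Put $J:=P^{0.01}$ and $H:=\lceil P^{2/3}\rceil$. Each $p$ has at most $1+n/(Jp)$ hits with no step or with $j>J$.
These contribute $O(n/J)$. There are $O(J^{2})$ other steps. We fix one of them and show that $O(nJ^{-3})$ hits have this
step and a level in a poor cell.

Write $\ell_{t}:=\ell(t,S_{t})$, so that $|\ell_{t+1}-\ell_{t}|\leq J$. For a hit of $p$ at time $t$ with our step, both
$\ell_{t}$ and $\ell_{t+jp}$ are within $Jm\leq JH$ of its level.

Cover $(0,n]$ by consecutive intervals $U=(u,u+H]$, and $(P,2P]$ by consecutive intervals $U'$ of length $H$. Let $N(U,U')$
count the pairs $(t,p)\in U\times U'$ with $t\leq n$, $p\leq2P$ and $p\mid t$. For $p\neq p'$ and a given value of $t-t'$, there are
at most $n/(pp')+1\leq2n/P^{2}$ pairs $t,t'\leq n$ with $p\mid t$ and $p'\mid t'$. Two multiples of the same $p$ in $U$ coincide. Hence
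\begin{equation}\label{Second}
\sum_{U,U'}N(U,U')^{2}\ll\frac{P}{H}\left(H\frac{n}{P}+H^{3}\frac{n}{P^{2}}\right)\ll\frac{nH^{2}}{P}.
\end{equation}

Call $(U,U')$ active if some $p\in U'$ has a hit with our step at a time $t\in U$. Let
\begin{equation}
Y(u):=\{x\in\ZZ\cap[u,u+3JP]:|\ell_{x}-\ell_{u}|\leq5J^{2}H\}.
\end{equation}
If $(U,U')$ is active, then $u+jq\in Y(u)$ for every integer $q\in U'$, because $u+jq$ is within $2JH$ of $t+jp$.
So $U$ belongs to at most $|Y(u)|/H$ active pairs. The intervals $U$ with $|Y(u)|<PJ^{-6}$ therefore give
$O(nPJ^{-6}H^{-2})$ active pairs. By \eqref{Second} and the Cauchy--Schwarz inequality, they account for $O(nJ^{-3})$ hits.

Now consider those $U$ with $|Y(u)|\geq PJ^{-6}$ for which $u$ lies in a given window of length $P$. Their sets $Y(u)$ lie in a
common interval of length $4JP$, and two of them are disjoint if the values $\ell_{u}$ differ by more than $10J^{2}H$.
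These values are thus covered by $O(J^{7})$ intervals of length $20J^{2}H$. The level of a hit during $U$ is within $2JH$ of $\ell_{u}$,
and $J^{2}H\ll L$. So the levels in question lie in $O(J^{7})$ cells. A poor cell contains multiples of fewer than
$P^{0.9}=PJ^{-10}$ of our primes, and each prime has at most two hits during these intervals $U$.
This gives $O(PJ^{-3})$ hits for each of $O(n/P)$ windows.
\end{proof}

Summing over $P$, the primes in $(P_{0},n^{1/3}]$ have $o(n)$ hits that are not regular. Next, let $\Omega_{n}$ be the event
\begin{equation}
\Delta:=\sum_{0\leq i<\lfloor n/m\rfloor}|S_{(i+1)m}-S_{im}-\alpha m|\leq nK^{-1/4}.
\end{equation}
Hoeffding's inequality and a union bound over the signs of the terms give
\begin{equation}\label{Omega}
\PP(\Omega_{n}^{c})\leq2^{n/m}e^{-2n/\sqrt{K}},\qquad\text{so that}\qquad\frac{K^{2}}{n}\log\PP(\Omega_{n}^{c})\rightarrow-\infty.
\end{equation}

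\begin{lemma}\label{Hits}
\emph{(i)} For every path, $O(n)$ points of $\cN$ are hits of large primes.

\emph{(ii)} On $\Omega_{n}$, for fixed $\eta>0$, the medium primes have $o(nK)$ hits whose step satisfies $|l-\alpha j|\geq\eta$.
If $\alpha$ is irrational, they have $o(nK)$ hits altogether.
\end{lemma}

\begin{proof}
(i) Each $t\leq n$ has at most two prime factors above $n^{1/3}$, so these primes have at most $2n$ hits.
By Lemma \ref{Path} it remains to consider regular hits with $Q\leq P\leq n^{1/3}$. Their levels are at most $n^{2}$ in absolute
value. A cell that contains such a level but not $0$ contains multiples of $O(L\log n)=O(P^{0.8})$ primes, so it is poor.
Hence the level lies in $[0,L)$. Being a multiple of $p>L$, it is $0$. This means that $s/t$ is a fraction with denominator at
most $n^{1/300}$. Distinct such fractions differ by at least $n^{-1/150}$, so $\cN$ has at most one such point at each time
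$t\geq\sqrt{n}$. The earlier times contribute $O(m\sqrt{n})$ points.

(ii) For such a hit at time $t$, we have $|S_{t+jp}-S_{t}-\alpha jp|\geq\eta p-2m$. The terms of $\Delta$ that come from
blocks inside $[t,t+jp]$ therefore add up to at least $\eta p-4m\geq\eta p/2$. For a given $p$ these time intervals do not
overlap, so $p$ has at most $2\Delta/(\eta p)$ such hits. The sum over medium $p$ is $O(nK^{3/4}/\eta)$.

Let $\alpha$ be irrational and fix $j_{0}$. The quantity $|l-\alpha j|$ is bounded away from $0$ for $j\leq j_{0}$.
At most $Q+2nK/j_{0}$ hits of medium primes have no step or have $j>j_{0}$. Since $j_{0}$ is arbitrary, the last claim follows.
\end{proof}

In the next two lemmas $\alpha=a/b$. Choose integers $t_{*},s_{*}$ with $bs_{*}-at_{*}=1$, and use the coordinates $(c,u)$ given by
\begin{equation}
(t,s)=c(t_{*},s_{*})+u(b,a).
\end{equation}
Then $c=bs-at$ and $\gcd(t,s)=\gcd(c,u)$.

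\begin{definition}
Let $\cA(c)$ be the set of medium primes $p\mid c$ such that $c$ lies in a rich $P$-cell, where $P<p\leq2P$. Let $q(c)$ be the
product of these primes and of the primes $p\leq k$ dividing $c$. Put
\begin{equation}
\beta(c):=\sum_{p\in\cA(c)}\frac{1}{p},\qquad\tilde{v}(c,u):=1_{\gcd(u,q(c))=1},\qquad\tilde{g}(c):=\frac{\varphi(q(c))}{q(c)}.
\end{equation}
Finally, let $T:=\lceil Q^{20K}\rceil$ and $h:=M_{k}\lfloor\sqrt{K}\rfloor$.
\end{definition}

\begin{lemma}\label{Budget}
For every interval $R$ of length at most $T^{2}$, we have $\sum_{c\in R}\beta(c)\ll K$.
\end{lemma}

\begin{proof}
Fix $P\in[P_{0},Q)$. Suppose that $r$ rich $P$-cells meet $R$, and let $\cP_{i}$ be the set of primes in $(P,2P]$ with a multiple in the
$i$th of them. That multiple is unique. For $i\neq i'$, a prime in $\cP_{i}\cap\cP_{i'}$ divides one of fewer than $2L$ differences, which are
nonzero and at most $T^{2}+2L$ in absolute value. Since $\log T\ll P^{0.04}$, we get $|\cP_{i}\cap\cP_{i'}|\ll P^{0.74}$.
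Let $\Pi\leq P$ be the number of primes in $(P,2P]$. For $r'\leq r$, Bonferroni's inequality gives
\begin{equation}
r'P^{0.9}\leq\sum_{i\leq r'}|\cP_{i}|\leq\Pi+O\left((r')^{2}P^{0.74}\right).
\end{equation}
This is impossible for $r'=\lceil2P^{0.1}\rceil$. Hence $r\ll P^{0.1}$ and $\sum_{i\leq r}|\cP_{i}|\leq\Pi+O(P^{0.94})\ll\Pi$.
The primes in $(P,2P]$ thus contribute $O(\sum_{P<p\leq2P}1/p)$. Now sum over $P$.
\end{proof}

\begin{lemma}\label{Rows}
Let $F(c,u):=\frac{1}{h}\sum_{r=0}^{h-1}\tilde{v}(c,u+r)-\tilde{g}(c)$. For every path, $\sum_{\cN}F^{2}=o(nK)$.
\end{lemma}

\begin{proof}
During a time window of length $T$, the tube lies in a rectangle $\{c\in R,\ u\in U\}$ with sides of length between $T$ and $O(T)$.
Let $D(c)$ be the average of $F(c,u)^{2}$ over $u\in U$. It suffices to show that $\sum_{c\in R}D(c)=o(K)$. We bound $D(c)$ in two ways.

Let $X$ be the number of pairs $(r,p)$ with $0\leq r<h$, $p\in\cA(c)$ and $p\mid u+r$. Since $M_{k}\mid h$, the primes up to $k$
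average out exactly, and $|F|\leq X/h+\beta(c)$. Medium primes exceed $h$, and $|U|\geq Q^{2}$, so the average of $X^{2}$ is at most
$2h\beta(c)+2h^{2}\beta(c)^{2}$. Hence
\begin{equation}\label{Light}
D(c)\ll\beta(c)/h+\beta(c)^{2}.
\end{equation}

For the second bound we use Brun's pure sieve. The condition $\tilde{v}(c,u+r)\tilde{v}(c,u+r')=1$ excludes at most two residue
classes for each $p\mid q(c)$, and $\sum_{p\mid q(c)}2/p\leq3K$. Truncate inclusion--exclusion at order $i=\lceil10K\rceil$.
The density of this condition in $U$ then differs from its density over a full period by
\begin{equation}
O\left(\frac{(3K)^{i}}{i!}+\frac{(2Q)^{i}}{T}\right)=o(1).
\end{equation}
So, up to $o(1)$, we may compute $D(c)$ over a full period. For $r\neq r'$, the medium primes give the factor
$\prod_{p\in\cA(c)}(1-2/p)=\prod_{p\in\cA(c)}(1-1/p)^{2}+O(1/P_{0})$. The factor given by the primes up to $k$ has average
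$\prod_{p\mid c,\,p\leq k}(1-1/p)^{2}$ over $r,r'$. The terms $r=r'$ contribute $O(1/h)$.
Therefore $D(c)\leq\eta_{n}$ for all $c$, where $\eta_{n}\rightarrow0$.

Together with \eqref{Light}, this gives $D(c)\ll(1/h+\sqrt{\eta_{n}})\beta(c)$. Lemma \ref{Budget} finishes the proof.
\end{proof}

\begin{theorem}\label{Super}
Let $X_{n}:=\sum_{t=1}^{n}g(C_{t})$ if $\alpha$ is rational, and $X_{n}:=\rho n$ otherwise. For every $\epsilon>0$,
\begin{equation}
\lim_{n\rightarrow\infty}\frac{K^{2}}{n}\log\PP(|V_{n}-X_{n}|\geq\epsilon n)=-\infty.
\end{equation}
\end{theorem}

\begin{proof}
For a function $f$ on $\ZZ^{2}$, define the random average
\begin{equation}
\langle f\rangle:=\frac{1}{n}\sum_{0\leq i<\lfloor n/m\rfloor}\ \sum_{j=1}^{m}\sum_{l=0}^{j}\PP(S_{j}=l)f(im+j,S_{im}+l).
\end{equation}
Take $f_{0}=v-g(c)$ in the rational case and $f_{0}=v-\rho$ in the irrational case. The $i$th term of $n\langle f_{0}\rangle$ is the
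conditional expectation, given the first $im$ steps, of the next $m$ terms of $V_{n}-X_{n}$. By Azuma's inequality,
\begin{equation}\label{Azuma}
\PP\left(|V_{n}-X_{n}-n\langle f_{0}\rangle|\geq\frac{\epsilon n}{2}\right)\leq2\exp\left(-\frac{\epsilon^{2}n}{128\delta K^{2}}\right).
\end{equation}
We will show that
\begin{equation}\label{Goal}
|\langle f_{0}\rangle|\leq\frac{2}{k}+o(1)\qquad\text{on }\Omega_{n}.
\end{equation}
The theorem follows from \eqref{Omega}, \eqref{Azuma} and \eqref{Goal} by taking $k>4/\epsilon$ and letting $\delta\rightarrow0$.

If $0\leq f\leq1$, the terms with $j\leq\eta m$ contribute at most $\eta$ to $\langle f\rangle$. In the other terms
$\PP(S_{j}=l)\ll(\eta m)^{-1/2}$, and the points involved are distinct points of $\cN$. Since $\eta$ is arbitrary,
\begin{equation}\label{Neg}
\sum_{\cN}f=o(nK)\quad\text{implies}\quad\langle f\rangle=o(1).
\end{equation}
Let $B$ be the set of points divisible by a prime in $(k,P_{0}]$. The same splitting and \eqref{Binom} give
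$\langle1_{B}\rangle\leq\eta+\sum_{p>k}p^{-2}+O((\eta m)^{-1/2}\log K)$. Hence $\langle1_{B}\rangle\leq1/k+o(1)$.

Suppose that $\alpha$ is irrational. Lemma \ref{Hits} and \eqref{Neg} give $0\leq\langle v_{k}-v\rangle\leq1/k+o(1)$.
By \eqref{Binom}, $\langle v_{k}\rangle=\rho_{k}+o(1)$, and $0\leq\rho_{k}-\rho\leq1/k$. This proves \eqref{Goal}.

Now let $\alpha=a/b$. A regular hit of a medium prime $p$ with $l/j=\alpha$ has level $c$, so $p\in\cA(c)$.
Therefore a point of $\cN$ with $\tilde{v}\neq v$ belongs to $B$, or is a hit of a large prime, or is a hit of a medium prime that is
not regular or has $|l-\alpha j|\geq1/b$. Lemmas \ref{Path} and \ref{Hits} and \eqref{Neg} give
\begin{equation}\label{One}
0\leq\langle\tilde{v}-v\rangle\leq\frac{1}{k}+o(1).
\end{equation}

For $c\neq0$ we have $0\leq\tilde{g}(c)-g(c)\leq\sum_{p\mid c,\ p\nmid q(c)}1/p$. In this sum, the medium primes in $(P,2P]$
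occur only if $c$ lies in a poor $P$-cell, and then they contribute at most $P^{-0.1}$. The large primes contribute $O(Q^{-1}\log n)$.
Both totals are $o(1)$. By \eqref{Binom}, the primes in $(k,P_{0}]$ contribute at most $1/k+O(m^{-1/2}\log K)$ to the average,
and $\langle1_{c=0}\rangle=o(1)$. Thus
\begin{equation}\label{Two}
0\leq\langle\tilde{g}-g\rangle\leq\frac{1}{k}+o(1).
\end{equation}

Finally, $F$ is the average of the translates of $\tilde{v}-\tilde{g}$ by the vectors $r(b,a)$, $0\leq r<h$.
By unimodality, the total variation distance between $S_{j}$ and $S_{j}+1$ is $O(j^{-1/2})$. So the distance between $S_{j}+ra$ and
$S_{j+rb}$ is $O(hj^{-1/2})$. Shifting the index $j$ by $rb$, we see that each translation changes $\langle\tilde{v}-\tilde{g}\rangle$
by $O(h/\sqrt{m})=o(1)$. Hence
\begin{equation}
|\langle\tilde{v}-\tilde{g}\rangle|\leq\langle F^{2}\rangle^{1/2}+o(1)=o(1),
\end{equation}
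by Lemma \ref{Rows} and \eqref{Neg}. With \eqref{One} and \eqref{Two}, this proves \eqref{Goal}.
\end{proof}

We now study $X_{n}$ for $\alpha=a/b$. A subscript on $\PP$ or $\EE$ indicates a starting point.
Let $B_{u}$ be Brownian motion with variance $\sigma^{2}u$, and let $p_{u}$ be its heat kernel.
The next lemma is a standard form of the invariance principle.

\begin{lemma}\label{Brown}
Let $w_{n}:\ZZ\rightarrow[0,1]$. Suppose, along a sequence of $n$, that $w_{n}(\lfloor K\,\cdot\rfloor)\rightarrow W$ weak-$*$ in
$L^{\infty}(\RR)$ and $C_{0}/K\rightarrow B_{0}$, where the starting points are deterministic. For fixed $\tau>0$, in distribution,
\begin{equation}
\Bigg(\frac{1}{K^{2}}\sum_{t\leq\tau K^{2}}w_{n}(C_{t}),\ \frac{C_{\lfloor\tau K^{2}\rfloor}}{K}\Bigg)\rightarrow
\left(\int_{0}^{\tau}W(B_{u})du,\ B_{\tau}\right).
\end{equation}
\end{lemma}

\begin{proof}
Replace each block of $m$ terms by its conditional expectation given the past. The error has second moment $O(\tau\delta+\delta^{2})$.
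The same holds for the integral, cut into blocks of length $\delta$. The variable $C_{j}-C_{0}$ lies in the class $-aj$ modulo $b$,
and these classes are all visited cyclically. So the local limit theorem gives
\begin{equation}
\frac{1}{K}\sum_{j=1}^{m}\PP_{0}(C_{j}=\lfloor Ky\rfloor)\rightarrow\int_{0}^{\delta}p_{u}(y)du
\end{equation}
pointwise, and in $L^{1}$ by Scheff\'e's lemma. The conditional expectation of a block started at $\lfloor Ky\rfloor$ therefore converges,
locally uniformly in $y$, to the continuous function $\int_{0}^{\delta}(p_{u}*W)(y)du$. Apply the central limit theorem to the
positions at the ends of the blocks and at the final time, and let $\delta\rightarrow0$.
\end{proof}

Put $\cE_{\sigma}(\theta):=\sigma^{2}\cE(\theta/\sigma^{2})=\inf_{\psi}\{\frac{\sigma^{2}}{2}\|\psi'\|_{2}^{2}+\theta\Phi(\psi)\}$.
Minimizing over $\beta\geq0$ shows that, for $z\geq0$ and $\lambda>0$,
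\begin{equation}\label{Lagrange}
ze^{-\beta}+\lambda\beta\geq\min\{z,\lambda\}+\lambda\log_{+}(z/\lambda).
\end{equation}

\begin{lemma}\label{Laplace}
Let $\theta\geq0$ and $n\ll N\leq n$. Uniformly for $|c|\leq bn$,
\begin{equation}
\lim_{n\rightarrow\infty}\frac{K^{2}}{N}\log\EE_{c}\exp\Bigg(-\frac{\theta}{K^{2}}\sum_{t=1}^{N}g(C_{t})\Bigg)=-\cE_{\sigma}(\theta).
\end{equation}
\end{lemma}

\begin{proof}
Let $g_{k}(c):=\prod_{p\mid c,\,p\leq k}(1-1/p)$. Over a period, $g_{k}$ is distributed as the partial product $G_{k}\geq G$ over $p\leq k$.
For $0\leq W\leq1$, let $\mathcal{H}:=-\frac{\sigma^{2}}{2}\partial_{y}^{2}+\theta W$.

\emph{Upper bound.} Fix $\tau>1$. Let $c_{n}$ maximize $\EE_{c}\exp(-\theta K^{-2}\sum_{t\leq\tau K^{2}}g(C_{t}))$ over $|c|\leq n^{2}$.
Pass to a subsequence along which this maximum tends to its upper limit and $g(c_{n}+\lfloor K\,\cdot\rfloor)$ has a weak-$*$ limit $W$.
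For $c\neq0$ write $g(c)=g_{k}(c)e^{-\beta_{c}}$. For fixed $R$, sums over the nonzero $c$ with $|c-c_{n}|\leq RK$ satisfy
\begin{equation}
\sum_{c}\beta_{c}\leq\sum_{k<p\leq Q}\left(\frac{2RK}{p}+1\right)\frac{1}{p-1}+O\left(\frac{RK\log n}{Q}\right)
\leq K\left(1+O(R/k)+o(1)\right).
\end{equation}
Given $\psi$, apply \eqref{Lagrange} with $\lambda=\lambda(\psi)$, $z=\psi((c-c_{n})/K)^{2}g_{k}(c)$ and $\beta=\beta_{c}$.
Sum over these $c$ and divide by $K$. Let $n$, then $k$, and then $R$ tend to infinity. By \eqref{Phi}, we obtain
\begin{equation}
\int\psi^{2}W+\lambda\geq\Phi(\psi)+\lambda.
\end{equation}
So the spectrum of $\mathcal{H}$ lies in $[\cE_{\sigma}(\theta),\infty)$. Drop the potential on the first unit of time.
The Feynman--Kac formula and the Cauchy--Schwarz inequality give
\begin{equation}
\EE_{0}e^{-\theta\int_{0}^{\tau}W(B_{u})du}\leq\PP_{0}(|B_{\tau}|>\tau^{2})+\sqrt{2}\,\tau\|p_{1}\|_{2}\,e^{-(\tau-1)\cE_{\sigma}(\theta)}.
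\end{equation}
By Lemma \ref{Brown}, the right side bounds the upper limit of our maximum. Use the Markov property on blocks of length
$\lfloor\tau K^{2}\rfloor$, and let $\tau\rightarrow\infty$. The Gaussian tail is $e^{-\Theta(\tau^{3})}$, so the upper bound follows.

\emph{Lower bound.} Fix $\psi$, $\lambda=\lambda(\psi)$ and $0<\eta<1$. For $i\in\ZZ$ put
\begin{equation}
\beta_{i}:=(1-\eta)\log_{+}\left(\psi(i/K)^{2}g_{k}(i)/\lambda\right),\qquad w_{n}(i):=g_{k}(i)e^{-\beta_{i}}.
\end{equation}
Only $O(K)$ of the $\beta_{i}$ are nonzero, since $\psi$ vanishes at infinity. If $k$ is large, \eqref{Phi} shows that
$K^{-1}\sum_{i}\beta_{i}$ has a limit smaller than $1$. The primes in $(K,\frac12\log n]$ have reciprocal sum $K-o(K)$, and each reciprocal is
less than $1/K$. We can therefore choose, greedily, disjoint sets $\cP_{i}$ of these primes with $\sum_{p\in\cP_{i}}1/p\geq\beta_{i}$.
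The system
\begin{equation}
c_{*}\equiv0\bmod M_{k},\qquad c_{*}\equiv-i\bmod p\quad(p\in\cP_{i},\ i\in\ZZ)
\end{equation}
has modulus at most $n^{1/2+o(1)}$, so it has a solution $c_{*}\in[c,c+n^{2/3}]$. Then $g(c_{*}+i)\leq w_{n}(i)$ for all $i$.
The walk comes within distance $b$ of $c_{*}$ in at most $n^{2/3}$ prescribed steps, at the negligible cost of a factor $e^{-O(n^{2/3})}$.

The functions $w_{n}(\lfloor K\,\cdot\rfloor)$ converge weak-$*$ to
\begin{equation}
W(y):=\EE\left[G_{k}\min\{1,\lambda/(\psi(y)^{2}G_{k})\}^{1-\eta}\right].
\end{equation}
From now on, require the walk to be within distance less than $K$ of $c_{*}$ after each block of length $\lfloor\tau K^{2}\rfloor$.
By Lemma \ref{Brown}, each block contributes, up to $o(1)$, a factor at least
\begin{equation}
\inf_{|y|\leq1}\EE_{y}\left[e^{-\theta\int_{0}^{\tau}W(B_{u})du};\ |B_{\tau}|<1\right]
\gg(\psi_{1},e^{-(\tau-2)\mathcal{H}}\psi_{1})\geq e^{-(\tau-2)(\psi_{1},\mathcal{H}\psi_{1})}.
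\end{equation}
Here $\psi_{1}\geq0$ is any smooth compactly supported function with $\|\psi_{1}\|_{2}=1$. The first inequality comes from the first and last
units of time, with a constant independent of $\tau$. The second is Jensen's inequality for the spectral measure.
Let $\tau\rightarrow\infty$, and then let $\psi_{1}\rightarrow|\psi|$ in $H^{1}$. The lower limit in the lemma is thus at least
$-\frac{\sigma^{2}}{2}\|\psi'\|_{2}^{2}-\theta\int\psi^{2}W$. As $k\rightarrow\infty$ and then $\eta\rightarrow0$, the integral tends to $\Phi(\psi)$.
Optimize over $\psi$.
\end{proof}

We can now prove the two large deviation principles.

\begin{proof}[Proof of Theorem \ref{Slow}]
The irrational case is contained in Theorem \ref{Super}. Let $\alpha=a/b$.

We start with \eqref{Bounds}. Since $z-\min\{z,\lambda\}\leq z\log_{+}(z/\lambda)$, we have
$\Phi(\psi)\geq\rho-\|\psi\|_{\infty}^{2}\geq\rho-\|\psi'\|_{2}$. So $\cE(\theta)\geq\theta\rho-\theta^{2}/2$, which gives the first bound.
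Next let $\psi$ be the first Dirichlet eigenfunction of an interval of length $R$. Integrating \eqref{Lagrange}, with $z=\psi^{2}G$ and with
$\beta=1/R$ on this interval, gives $\Phi(\psi)\leq\rho e^{-1/R}$. Hence $\cE(\theta)\leq\pi^{2}/(2R^{2})+\theta\rho e^{-1/R}$.
The choice $1/R=\log(\rho/x)$ gives the second bound for $x<\rho$, and the case $x=\rho$ follows because $I_{2}$ is nonincreasing.

Since $V_{n}\leq V_{n}^{(k)}$ and $\Lambda_{k}'(0)=\rho_{k}\downarrow\rho$, the probability that $V_{n}\geq(\rho+\epsilon)n$ is exponentially
small in $n$. By Lemma \ref{Laplace} and Chebyshev's inequality,
$\limsup\frac{K^{2}}{n}\log\PP(X_{n}\leq xn)\leq-\sigma^{2}I_{2}(x)$. Theorem \ref{Super} and the lower semicontinuity of $I_{2}$ give the same bound
for $V_{n}$. These two tail estimates imply the upper bound for closed sets.

For the lower bound, suppose first that the concave function $\cE_{\sigma}$ is differentiable at $\theta>0$, with derivative $x'$.
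By Lemma \ref{Laplace}, the average $N^{-1}\sum_{t\leq N}g(C_{t})$ concentrates at $x'$ under the exponentially tilted law.
Undoing the tilt gives, for every $\epsilon>0$ and uniformly for $|c|\leq bn$,
\begin{equation}\label{Tilt}
\PP_{c}\Bigg(\bigg|\frac{1}{N}\sum_{t=1}^{N}g(C_{t})-x'\bigg|<\epsilon\Bigg)\geq
\exp\left(-\frac{N}{K^{2}}\left(\cE_{\sigma}(\theta)-\theta x'+o(1)\right)\right).
\end{equation}
Now let $0<x<\rho$. By \eqref{Bounds}, applied at $x$ and $x/2$, the function $\cE_{\sigma}(\theta)-\theta x$ attains its maximum
$\sigma^{2}I_{2}(x)$ at some $\theta_{0}>0$. Choose points of differentiability $0<\theta_{1}<\theta_{0}<\theta_{2}$, with derivatives
$x_{1}\geq x\geq x_{2}$ in $[0,1]$. Write $x=\mu x_{1}+(1-\mu)x_{2}$. Apply \eqref{Tilt} with $\theta_{1}$ to the first $\lfloor\mu n\rfloor$ steps and
with $\theta_{2}$ to the others. Letting $\theta_{1},\theta_{2}\rightarrow\theta_{0}$, we get
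\begin{equation}
\liminf_{n\rightarrow\infty}\frac{K^{2}}{n}\log\PP(|X_{n}/n-x|<\epsilon)\geq-\sigma^{2}I_{2}(x).
\end{equation}
Theorem \ref{Super} transfers this to $V_{n}$. The endpoint $0$ follows by monotonicity, and the endpoint $\rho$ by \eqref{Bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SpeedN}]
The inequality $\Lambda(\theta)\geq\theta\rho$ shows that $I_{1}=0$ on $[0,\rho]$, and $\Lambda_{k}'(0)\downarrow\rho$ shows that $I_{1}>0$ on $(\rho,1]$.
The path with $S_{t}=1$ for all $t\geq1$ is always visible. Thus $\Lambda_{k}(\theta)\geq\theta+\log(1-\alpha)$, and $I_{1}$ is finite.
As $I_{1}$ is nondecreasing, the upper bound follows from $V_{n}\leq V_{n}^{(k)}$ and Chebyshev's inequality.

Let $0<x\leq\rho$. For a rational parameter $\alpha'$, Theorem \ref{Slow} shows that $|V_{n}/n-x|<\epsilon$ has probability $e^{-o(n)}$.
Changing the parameter to $\alpha$ multiplies the probability of each path by at least $\min\{\alpha/\alpha',(1-\alpha)/(1-\alpha')\}^{n}$.
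Letting $\alpha'\rightarrow\alpha$ proves the lower bound at $x$.

Let $\rho<x<1$, and take $k>4/\epsilon$ with $\rho_{k}<x$. Since $\Lambda_{k}'(\theta)\rightarrow1$ as $\theta\rightarrow\infty$, there is $\theta>0$ with
$\Lambda_{k}'(\theta)=x$. Let $\tilde{\PP}$ be the law of the Markov chain modulo $M_{k}$ tilted by means of the Perron eigenvector.
On the first $n$ steps its density is comparable to $\exp(\theta V_{n}^{(k)}-n\Lambda_{k}(\theta))$. Under $\tilde{\PP}$ both steps always have
probability bounded away from $0$, and $V_{n}^{(k)}/n\rightarrow x$ in probability. Constants may now depend on $k$ and $\theta$.

Cut the first $t$ steps into blocks of length $M_{k}$, and call a complete block straight if all its steps are equal. Outside an event of
exponentially small probability, there are $\gg t$ straight blocks. Condition on their positions and on all other steps.
The two choices in a straight block lead to the same state modulo $M_{k}$, so the choices are independent and uniformly nondegenerate.
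Thus $S_{t}$ is a constant plus $M_{k}$ times a sum of independent Bernoulli variables. That sum is unimodal, with largest atom $O(t^{-1/2})$.
It follows that $\tilde{\PP}(p\mid S_{t})\leq1/p+O(t^{-1/2})$ for all $p>k$. Therefore
\begin{equation}
\tilde{\EE}\left[V_{n}^{(k)}-V_{n}\right]\leq\sum_{t\leq n}\ \sum_{p\mid t,\ p>k}\left(\frac{1}{p}+O(t^{-1/2})\right)\leq\frac{n}{k}+o(n).
\end{equation}
So $V_{n}^{(k)}-V_{n}<\epsilon n$ with $\tilde{\PP}$-probability at least $1/2$. Undoing the tilt gives
\begin{equation}
\liminf_{n\rightarrow\infty}\frac{1}{n}\log\PP(|V_{n}/n-x|<2\epsilon)\geq\Lambda_{k}(\theta)-\theta x\geq-I_{1}(x).
\end{equation}
The endpoints $0$ and $1$ follow by monotonicity.
\end{proof}

\section{Proof of Law of Large Numbers}\label{LLNProof}

\begin{proof}[Proof of Theorem \ref{PolyaThm}]
We again keep finitely many primes and treat the others in two ranges. Constants may depend on the walk.
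Let $\cF_{t}$ be its filtration, $s_{t}=s_{0}+t$ the sum of its coordinates, and $y_{t}$ its smallest coordinate.
Let $\gamma$ be the smallest positive entry of the vectors $\gamma_{r}$, and put $\kappa:=\gamma/(2d)$.
Then $\pi_{t}(r)\geq\gamma y_{t}/s_{t}$ for every $r$. The sum $U_{t}:=\sum_{r}1/Z_{t,r}$ lies in $[1/y_{t},d/y_{t}]$, so
\begin{equation}
\EE[U_{t}-U_{t+1}\mid\cF_{t}]\geq\frac{\gamma y_{t}}{s_{t}}\cdot\frac{1}{y_{t}(y_{t}+1)}\geq\frac{\kappa}{s_{t}}U_{t}.
\end{equation}
Hence $\EE[1/y_{t}]\leq\EE U_{t}\ll s_{t}^{-\kappa}$.

Let $N_{M}$ be the number of times $1\leq t\leq n$ at which $M$ divides every coordinate of $Z_{t}$. We claim that, uniformly in $M$,
\begin{equation}\label{Equi}
\EE\left|N_{M}-nM^{-d}\right|\ll M^{4}n^{1-\kappa/2}.
\end{equation}
Fix a nonzero $\omega\in(M^{-1}\ZZ/\ZZ)^{d}$ and put
\begin{equation}
\chi_{t}:=e^{2\pi i\omega\cdot Z_{t}},\qquad\phi_{t}:=\sum_{r}\pi_{t}(r)e^{2\pi i\omega_{r}},\qquad A_{t}:=\sum_{r:\,\omega_{r}\neq0}\gamma_{r}\cdot Z_{t}.
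\end{equation}
The sequence $A_{t}\geq\gamma y_{t}$ is nondecreasing. The numbers $L_{t}:=s_{t}(1-\phi_{t})=\sum_{r}(1-e^{2\pi i\omega_{r}})\gamma_{r}\cdot Z_{t}$ satisfy
$\operatorname{Re}L_{t}\geq8A_{t}/M^{2}$ and $|L_{t+1}-L_{t}|\leq2(A_{t+1}-A_{t})$. With $w_{t}:=1/(1-\phi_{t})=s_{t}/L_{t}$, we use the usual
martingale decomposition
\begin{equation}
\chi_{t}=w_{t}(\chi_{t}-\chi_{t+1})+w_{t}(\chi_{t+1}-\phi_{t}\chi_{t}).
\end{equation}
The last term is a martingale difference with conditional variance $|w_{t}|^{2}(1-|\phi_{t}|^{2})\leq2|w_{t}|$.
Since $\EE|w_{t}|\ll M^{2}s_{t}^{1-\kappa}$, its sum over $t\leq n$ has $L^{2}$ norm $O(Mn^{1-\kappa/2})$. For the other term, note that
\begin{equation}
|w_{t+1}-w_{t}|\ll M^{4}\left(\frac{1}{A_{t+1}}+s_{t}\left(\frac{1}{A_{t}}-\frac{1}{A_{t+1}}\right)\right).
\end{equation}
Two summations by parts bound its sum by $O(|w_{1}|+|w_{n+1}|+M^{4}\sum_{t\leq n+1}1/A_{t})$, which has mean $O(M^{4}n^{1-\kappa})$.
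Averaging over $\omega$ proves \eqref{Equi}.

From now on $n$ runs through the sequence $j^{\lceil8/\kappa\rceil}$, $j\geq1$. Consecutive terms have ratio tending to $1$, so it suffices to prove
convergence along this sequence. Put $z:=n^{\kappa/20}$. By \eqref{Equi}, $n^{-1}\sum_{M\leq z}|N_{M}-nM^{-d}|$ has mean $O(j^{-2})$, so it tends to $0$
almost surely. By inclusion--exclusion, the fraction of times at which no prime $p\leq k$ divides $Z_{t}$ tends to $\prod_{p\leq k}(1-p^{-d})$.
The primes in $(k,z]$ remove a fraction at most $1/k+o(1)$.

Call a time $t\leq n$ bad if a prime $p>z$ divides $Z_{t}$. Such a prime divides $s_{t}$. It remains to show that there are almost surely $o(n)$ bad times.
Every positive integer up to $s_{n}$ has $O(1)$ prime factors above $z$. Fix $0<\eta<1/2$ and a positive integer $m$.

The times at which a given coordinate has a given value form an interval. If this interval has length $h$, it contains $O(1+h/z)$ bad times.
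Summing over the coordinates and over the values up to $2\eta n$, we find $O(\eta n+n/z)$ bad times with $y_{t}\leq2\eta n$.

Any other bad time $t>m$ has $y_{t-m}\geq\eta n$ once $n$ is large. Let $\xi_{t}$ indicate that $t$ is bad and $y_{t-m}\geq\eta n$.
On the latter event, all the probabilities $\pi_{t-m}(r)$ are at least $\gamma\eta/2$, and they change by $O(1/(\eta n))$ per step.
Given $\cF_{t-m}$, the increment of the first coordinate over the next $m$ steps is therefore within $O(m^{2}/(\eta n))$, in total variation, of a
binomial variable whose atoms are $O((\eta m)^{-1/2})$. For each prime $p>z>m$ dividing $s_{t}$, at most one value of this increment makes $p\mid Z_{t,1}$. Hence
\begin{equation}
\EE[\xi_{t}\mid\cF_{t-m}]\ll(\eta m)^{-1/2}+\frac{m^{2}}{\eta n}.
\end{equation}
The differences $\xi_{t}-\EE[\xi_{t}\mid\cF_{t-m}]$ are orthogonal at distance $m$ or more, so their sum has second moment $O(mn)$.
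By the Borel--Cantelli lemma, this sum is almost surely $o(n)$ along our sequence. The upper limit of the fraction of bad times is thus
$O(\eta+(\eta m)^{-1/2})$. Let $m\rightarrow\infty$, then $\eta\rightarrow0$, and finally $k\rightarrow\infty$.
\end{proof}

\end{document}
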